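\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{inner}{\innername}
\newcommand{\innername}{}
\newenvironment{restate}[1]{\renewcommand{\innername}{#1}\begin{inner}}{\end{inner}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\CC}{\mathcal{C}}

\title{Exceptional Exponents for Right-Angled Artin Groups in Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\ldots,f_m$ be an irredundant collection of pure mapping classes with connected supports on a surface $S$, of word length at most $\ell$. We construct a set of at most $Cm^2$ positive integers, each at most $C\ell$, such that the $n$th powers of the $f_i$ generate an undistorted copy of the expected right-angled Artin group unless $n$ divides one of these integers. Here $C$ depends only on $S$, and both bounds have optimal order. In particular some exponent at most $Cm^2\log\ell$ works, although a threshold beyond which all exponents work must in general be linear in $\ell$.
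\end{abstract}

\section{Introduction}

Throughout, $S$ is a connected orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$, and $MCG(S)$ is its mapping class group, with a fixed word metric. Ivanov \cite{Iva} and McCarthy \cite{McC} showed that high powers of independent pseudo-Anosov classes generate free groups. Once some of the given classes commute, the group to expect is a \emph{right-angled Artin group} (RAAG)
\[
A(\Gamma)=\langle v_1,\ldots,v_m \mid [v_i,v_j]=1 \text{ whenever } ij \text{ is an edge of }\Gamma\rangle .
\]
For us $\Gamma$ is the \emph{co-intersection graph}, whose edges record which pairs of classes have disjoint supports. The other terms in the following statement are recalled in Section 2.

\begin{theorem}[Koberda \cite{Kob}, Runnels \cite{Run}]
If $f_1,\ldots,f_m$ is an irredundant collection of pure mapping classes with connected supports, then there is an $N$ such that $\langle f_1^n,\ldots,f_m^n\rangle\cong A(\Gamma)$ for every $n\ge N$.
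\end{theorem}

Koberda proved that $N$ exists. Runnels gave a formula for it in terms of projections between the axes of the $f_i$ in curve graphs, and a larger threshold for undistortion. For Dehn twists about curves that pairwise intersect at most $I$ times, Seo \cite{Seo} obtained a threshold quadratic in $I$ and Runnels a linear one. Undistortion goes back to Clay--Leininger--Mangahas \cite{CLM}, for supports that are neither annular nor nested; see also \cite{ABD}. Oh--Park \cite{OP} extended these results to a class of hierarchically hyperbolic groups. They point out gaps in the undistortion argument of \cite{Run}, and prove undistortion when no $f_i$ is a power of a twist.

All of these results concern exponents beyond a threshold, and an example of Runnels shows that the threshold must be large. If $a$ and $b$ are twists about intersecting curves, then the $K$th powers of
\begin{equation}\label{eq:ex}
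a,\qquad b,\qquad a^Kba^{-K}
\end{equation}
satisfy an unexpected relation. This relation, however, survives only for exponents that \emph{divide} $K$. Our goal is to show that every collection behaves in this way.

\begin{restate}{Theorem \ref{main}}
There is a constant $C=C(S)$ with the following property. Let $f_1,\ldots,f_m$ be an irredundant collection of pure mapping classes with connected supports, of word length at most $\ell$. There is an explicit set of integers
\[
E\subset[1,C\ell],\qquad |E|\le Cm^2,
\]
such that if none of $n_1,\ldots,n_m\ge1$ divides an element of $E$, then
\[
H=\langle f_1^{n_1},\ldots,f_m^{n_m}\rangle\cong A(\Gamma).
\]
Moreover, $H$ is undistorted in $MCG(S)$, and its elements are pseudo-Anosov on their supports.
\end{restate}

The set $E$ is defined in Section 4, where the last assertion is also made precise. Undistortion holds for the same exponents as generation, and twists are allowed. Call $n$ \emph{exceptional} if $v_i\mapsto f_i^n$ fails to be an isomorphism from $A(\Gamma)$ onto an undistorted subgroup.

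\begin{restate}{Corollary \ref{count}}
For $\ell\ge3$, there are at most $m^2\ell^{(\log 2+o(1))/\log\log\ell}$ exceptional exponents, and some prime $n\le Cm^2\log\ell$ is not exceptional. For twists about distinct curves that pairwise intersect at most $I\ge2$ times, some prime $n\le Cm^2\log I$ is not exceptional.
\end{restate}

For fixed $m$, the exponent needed to produce the RAAG thus drops from linear to logarithmic. Corollary \ref{arbitrary} is a version for arbitrary mapping classes, with no hypothesis of purity, connectedness or irredundancy.

Section 4.5 shows that both bounds on $E$ have optimal order, as do the number of exceptional exponents and the logarithm in Corollary \ref{count}. Dividing an element of $E$ is necessary for being exceptional, but it is not sufficient. One might hope that the exceptional exponents are \emph{exactly} the divisors of boundedly many integers, or that large exceptional exponents still give \emph{some} RAAG. We disprove both statements.

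Section 2 fixes notation and recalls normal forms in RAAGs. In Section 3 we refine the generalized Behrstock inequality of \cite{Run}, which is attributed there to Sun. Section 4 contains the proof of Theorem \ref{main}, the corollaries and the examples.

\section{Background}

\subsection{Quasi-Isometries and Constants}

A finitely generated subgroup is \emph{undistorted} if its inclusion is a quasi-isometric embedding for the word metrics. We use three kinds of constants. The notation $O(\cdot)$ hides an absolute constant. The letter $C$ denotes a constant depending only on $S$ and the word metric. The letter $B$ denotes a constant that may also depend on the $f_i$ and $n_i$. Both $B$ and $C$ may change from line to line.

\subsection{Surfaces and their Mapping Class Groups}

Curves are essential, simple, closed and taken up to isotopy; see \cite{FM}. Subsurfaces are connected and essential, and are not pairs of pants. A curve \emph{cuts} a subsurface if it cannot be isotoped off it. Two distinct subsurfaces are disjoint, or one is \emph{nested} in the other, or they \emph{overlap}, meaning that each is cut by a boundary curve of the other. An annulus about a boundary curve of $Y$ counts as disjoint from $Y$. We write $Z\subseteq Y$ if $Z$ is equal to or nested in $Y$.

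A \emph{pure mapping class with connected support} $Y$ is a nonzero power of a Dehn twist, if $Y$ is an annulus. Otherwise it is a class that is the identity outside $Y$ and pseudo-Anosov on $Y$. A collection $f_1,\ldots,f_m$ with supports $S_1,\ldots,S_m$ is \emph{irredundant} if no two of its members have a common nonzero power. Here two classes with the same non-annular support are compared modulo twisting about its boundary. This reading is necessary, since such twists commute with both. We say that $i$ \emph{meets} $j$ if $i\ne j$ and $S_i,S_j$ are not disjoint.

\subsection{Right-Angled Artin Groups}

A \emph{syllable of type $i$} is a nonzero power of $v_i$. We say that it meets $j$ if $i$ does. A word in syllables is \emph{reduced} if any two syllables of the same type are separated by one that meets this type. Every element of $A(\Gamma)$ is spelled by a reduced word, unique up to exchanging adjacent commuting syllables \cite{HM}.

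As in \cite{CLM}, we partially order the syllables of a reduced word $w$. The order is generated by declaring $s\prec s'$ when $s$ is to the left of $s'$ and their types meet. Syllables of the same type are comparable, and every listing compatible with $\prec$ spells $w$.

The \emph{level} of $s$ is the largest number of terms in a chain ending at $s$. The product of the syllables of level $l$ is the \emph{block} $W_l$, so that
\[
w=W_1W_2\cdots W_k .
\]
This is the Cartier--Foata form, a version of the central form used in \cite{Kob,Run,Seo}. The syllables in a block have distinct, pairwise commuting types. Each syllable of $W_l$, for $l>1$, meets a syllable of $W_{l-1}$.

Call a reduced word $w$ \emph{irreducible} if it has the fewest syllables in its conjugacy class, and its types span a connected subgraph, with at least two vertices, of the complement of $\Gamma$. The concatenation $w^N$ is then reduced. A syllable of its $a$th copy of $w$ has level at least $a$, and precedes every syllable of the $b$th copy when $b\ge a+m$. Every element is conjugate to a product of irreducible words and single syllables in which different factors use disjoint, commuting sets of types.

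\section{Subsurface Projections}

\subsection{Standard Estimates}

Let $\CC(Y)$ be the curve graph of $Y$, with the usual modifications for annuli and in complexity one \cite{MM2}. A curve $\gamma$ cutting $Y$ has a projection $\pi_Y(\gamma)\subset\CC(Y)$, and $d_Y(\gamma,\gamma')$ is the diameter of $\pi_Y(\gamma)\cup\pi_Y(\gamma')$. We use the following known facts, whose constants do not depend on the surface.

\begin{prop}\label{std}\leavevmode
\begin{enumerate}
\item The graph $\CC(Y)$ is $O(1)$-hyperbolic \cite{MM1,HPW}.
\item If $\gamma,\gamma'$ cut $Y$, then $d_Y(\gamma,\gamma')=O(1+i(\gamma,\gamma'))$ \cite{MM1,MM2}.
\item If $Y,Z$ overlap, $\gamma$ cuts both, and $d_Y(\gamma,\partial Z)\ge10$, then $d_Z(\gamma,\partial Y)=O(1)$ \cite{Beh,Man}.
\item If $Z$ is nested in $Y$ and every vertex of a geodesic in $\CC(Y)$ cuts $Z$, then the geodesic projects to a set of diameter $O(1)$ in $\CC(Z)$ \cite{MM2,Web}.
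\item If $Z$ is nested in $Y$ and $c\in\pi_Y(\gamma)$ cuts $Z$, then $\gamma$ cuts $Z$ and $d_Z(\gamma,c)=O(1)$; see \cite{BKMM}.
\end{enumerate}
\end{prop}

In (5) the constant is absolute because, unless $c=\gamma$, the curve $c$ is built from an arc of $\gamma\cap Y$ that cuts $Z$ and is disjoint from $c$.

A \emph{marking} is a complete clean marking in the sense of \cite{MM2}. We view it as a set of curves with pairwise intersection numbers $O(1)$, such that every subsurface is cut by one of them. Every curve belongs to a marking. Markings form a connected graph, with metric $d$, on which $MCG(S)$ acts properly and cocompactly. Adjacent markings have projections $O(1)$ apart in every subsurface \cite[Lemma 2.5]{MM2}. We fix a base marking $\mu$ on $S$ once and for all.

\subsection{The Action on the Curve Complex}

Fix an irredundant collection $f_1,\ldots,f_m$. We give each curve $\gamma$ that cuts $S_i$ a coordinate $p_i(\gamma)\in\mathbb R$.

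If $S_i$ is not an annulus, then $f_i$ has a \emph{quasi-axis}: a geodesic $\alpha_i\colon\mathbb Z\to\CC(S_i)$ that $O(1)$-fellow travels all its $\langle f_i\rangle$-translates \cite[Prop.~7.6]{MM2}. Orient it in the direction of translation, and let $\tau_i$ be the stable translation length. By \cite{MM1}, $\tau_i\ge1/C$. Choose $p_i(\gamma)$ so that $\alpha_i(p_i(\gamma))$ is a nearest vertex of $\alpha_i$ to $\pi_{S_i}(\gamma)$.

If $f_i=T_\beta^e$, put $\tau_i=|e|$ and $\alpha_i(t)=\beta$ for all $t$. Let $p_i(\gamma)$ be the algebraic intersection number of an arc of $\pi_{S_i}(\gamma)$ with a fixed arc crossing the annular cover. The sign is chosen so that $f_i$ moves curves in the positive direction.

In both cases $|p_i(\gamma)-p_i(\gamma')|\le d_{S_i}(\gamma,\gamma')+O(1)$, and
\begin{equation}\label{eq:trans}
p_i(f_i^k\gamma)=p_i(\gamma)+k\tau_i+O(1)\qquad\text{for all }k\in\mathbb Z.
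\end{equation}
Indeed, $f_i^k$ shifts $p_i$ by some number $t_k$, up to $O(1)$. Then $k\mapsto t_k$ is additive up to $O(1)$, so it is within $O(1)$ of its homogenization $k\tau_i$.

For a marking $\nu$, let $p_i(\nu)$ be the coordinate of any of its curves that cuts $S_i$. This is well defined up to $O(1)$, and it changes by $O(1)$ along an edge.

\begin{lemma}\label{link}
If $S_i$ is not an annulus and $u$ is a product of classes supported off $S_i$, then $p_i(u\gamma)=p_i(\gamma)+O(1)$. If $S_i$ is an annulus and $u$ fixes its core $\beta$, then there is a number $t(u)$ such that
\[
p_i(u\gamma)=p_i(\gamma)+t(u)+O(1)
\]
for all $\gamma$ cutting $S_i$. If $u$ also fixes a curve crossing $\beta$, then $t(u)=O(1)$.
\end{lemma}

\begin{proof}
In the first case $u$ acts trivially on $\CC(S_i)$. In the second, algebraic intersection numbers of arcs in the annular cover are additive up to $O(1)$ \cite[\S2.4]{MM2} and are preserved by $u$. So $p_i(u\gamma)-p_i(u\gamma')=p_i(\gamma)-p_i(\gamma')+O(1)$. For the last assertion, evaluate on the fixed curve.
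\end{proof}

A long product of classes supported off $\beta$ can have large $t(u)$ \cite{Mou}. This is the obstacle to undistortion for twists noted in \cite{OP}, and we deal with it in Section 4.2.

We also need to know how long two axes can run together. The following is \cite[Lemma 5]{Fuj}, applied to the acylindrical action on the curve graph \cite{Bow} (or on the Farey graph) and combined with $\tau_i\ge1/C$.

\begin{prop}[Fujiwara]\label{overlap}
If $i\ne j$ and $S_i=S_j$, then the nearest point projection of $\alpha_j$ to $\alpha_i$ has diameter at most $C\max(\tau_i,\tau_j)$.
\end{prop}

\subsection{A Two-Point Behrstock Inequality}

When $i$ meets $j$, we mark the positions on $\alpha_i$ of the two ends of $\alpha_j$:
\[
p_{ij}^{\pm}=\limsup_{t\to\pm\infty}p_i(\alpha_j(t)).
\]
These are well defined by part (1) of the next lemma. Put
\[
Q_{ij}=\begin{cases}
\text{the closed interval between }p_{ij}^-\text{ and }p_{ij}^+ &\text{if }S_i=S_j\text{ and }\tau_j\le\tau_i,\\
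\{p_{ij}^-,p_{ij}^+\}&\text{otherwise.}
\end{cases}
\]
By Proposition \ref{overlap}, $Q_{ij}$ is always a union of at most two intervals of length at most $C\tau_i$, however long the full projection of $\alpha_j$ may be. An asymmetric treatment of the faster and the slower element also appears in \cite{Fuj}.

\begin{lemma}\label{behr}
For every sufficiently large absolute constant $L$, the following hold whenever $i$ meets $j$.
\begin{enumerate}
\item For large $t$, the curve $\alpha_j(\pm t)$ cuts $S_i$ and has coordinate $p_{ij}^\pm+O(1)$.
\item Unless $S_i\subseteq S_j$, we have $p_{ij}^\pm=p_i(b)+O(1)$ for every boundary curve $b$ of $S_j$ that cuts $S_i$.
\item If $\gamma$ cuts $S_j$ and $\dist(p_j(\gamma),Q_{ji})>L$, then $\gamma$ cuts $S_i$ and
\[
\dist(p_i(\gamma),Q_{ij})\le L .
\]
If in addition $p_j(\gamma)$ lies above (respectively below) all of $Q_{ji}$, then $p_i(\gamma)$ is within $L$ of $p_{ij}^+$ (respectively $p_{ij}^-$).
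\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $S_i\not\subseteq S_j$. Then $\alpha_j(\pm t)$ cuts $S_i$ for large $t$. This is clear if $S_j$ is an annulus or is nested in $S_i$, and otherwise $\alpha_j(\pm t)$ is far from $\pi_{S_j}(\partial S_i)$. These curves are disjoint from $b$, which gives (1) and (2). If $S_i$ is nested in $S_j$, then (1) follows from Proposition \ref{std}(4), applied to the two tails of $\alpha_j$. If $S_i=S_j$, the tails move away from $\alpha_i$ by Proposition \ref{overlap}, and (1) follows from hyperbolicity.

We prove (3) in four cases, and take $L$ larger than the constants that occur.

\smallskip\noindent\textbf{Case 1:} $S_i$ and $S_j$ overlap. By (2), $d_{S_j}(\gamma,\partial S_i)\ge L-O(1)$. So $\gamma$ crosses $\partial S_i$, and Proposition \ref{std}(3) gives $d_{S_i}(\gamma,\partial S_j)=O(1)$. Now use (2) again.

\smallskip\noindent\textbf{Case 2:} $S_i$ is nested in $S_j$. Let $b$ be a boundary curve of $S_i$ that is a vertex of $\CC(S_j)$. The set $Q_{ji}$ is within $O(1)$ of $p_j(b)$, and so is the coordinate of every vertex of $\CC(S_j)$ that misses $S_i$. Say $p_j(\gamma)>p_j(b)$, and let $c\in\pi_{S_j}(\gamma)$. By hyperbolicity, $p_j\ge p_j(\gamma)-O(1)$ along a geodesic from $c$ to $\alpha_j(t)$, for $t$ large. Every vertex of this geodesic therefore cuts $S_i$. By Proposition \ref{std}(4) and (5), $\gamma$ cuts $S_i$ and $p_i(\gamma)=p_{ij}^++O(1)$. The other sign is symmetric.

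\smallskip\noindent\textbf{Case 3:} $S_j$ is nested in $S_i$. Then $\gamma$ cuts $S_i$. The contrapositive of Case 2, with $i$ and $j$ exchanged, puts $p_i(\gamma)$ within $O(1)$ of $Q_{ij}$. This set has diameter $O(1)$ by (2).

\smallskip\noindent\textbf{Case 4:} $S_i=S_j$. Take $c\in\pi_{S_j}(\gamma)$ and $t$ large, and approximate the five points $c,\alpha_i(\pm t),\alpha_j(\pm t)$ by a tree, with additive error $O(1)$. In the tree, if the projection of $c$ to $\alpha_j$ lies beyond that of $\alpha_i$, on the side of $\alpha_j(\pm t)$, then $c$ and $\alpha_j(\pm t)$ have the same projection to $\alpha_i$. This settles the case where $p_j(\gamma)$ lies above or below $Q_{ji}$.

Otherwise $p_j(\gamma)$ lies between $p_{ji}^-$ and $p_{ji}^+$, far from both. Then $c$ projects into the common segment of the two axes, so $p_i(\gamma)$ is within $O(1)$ of the interval between $p_{ij}^-$ and $p_{ij}^+$. In this situation $Q_{ji}$ is not an interval. Hence $\tau_i>\tau_j$, and $Q_{ij}$ is the whole interval.
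\end{proof}

\section{The Proof of Theorem 4.1}

Let $P_i$ be the union of the sets $Q_{ij}$ over all $j$ that meet $i$. If there is no such $j$, let $P_i=\{0\}$.

\begin{theorem}\label{main}
There is an absolute constant $R$ with the following property. Given an irredundant collection $f_1,\ldots,f_m$ of pure mapping classes with connected supports, let
\[
E_i=\{k\in\mathbb Z_{\ge1}\mid \dist(P_i+k\tau_i,\,P_i)\le R\},\qquad E=E_1\cup\dots\cup E_m .
\]
If, for each $i$, the integer $n_i\ge1$ divides no element of $E_i$, then:
\begin{enumerate}
\item $v_i\mapsto f_i^{n_i}$ is an isomorphism from $A(\Gamma)$ to $H=\langle f_1^{n_1},\ldots,f_m^{n_m}\rangle$;
\item $H$ is undistorted in $MCG(S)$;
\item every irreducible word is pseudo-Anosov on the subsurface filled by the supports of its types.
\end{enumerate}
Moreover $|E|\le Cm^2$, and if the $f_i$ have word length at most $\ell$, then $E\subset[1,C\ell]$.
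\end{theorem}

In particular the three conclusions hold as soon as
\begin{equation}\label{eq:threshold}
n_i>\frac{\diam P_i+R}{\tau_i}\qquad\text{for all }i.
\end{equation}
The constant $R$ is determined by those of Proposition \ref{std}, and we do not compute it. It is chosen much larger than $L$ and the $O(1)$ terms of Section 4.1, none of which depend on $R$. From now on we identify words with their images in $MCG(S)$. Thus a syllable of type $i$ is $f_i^e$, where $e$ is a nonzero multiple of $n_i$.

\subsection{Theorem 4.1 Part 1: Generation}

A curve $\gamma$ that cuts $S_i$ is \emph{$i$-near} if $\dist(p_i(\gamma),P_i)\le L$, and \emph{$i$-far} otherwise. Lemma \ref{behr} gives
\begin{equation}\label{eq:far}
\text{if $i$ meets $j$, then every $j$-far curve is $i$-near.}
\end{equation}
The values of $p_i$ are $O(1)$-dense in $\mathbb R$, so $i$-near curves exist. Fix a marking $\mu_i$ that contains one.

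Let $W_1\cdots W_k$ be the block form of a nonempty reduced word. Starting from any syllable of $W_k$ and working backwards, choose one syllable in each block so that consecutive choices meet. Suppose a chosen syllable is a power of a twist about $\beta$, and its block contains a syllable whose support is non-annular and has $\beta$ as a boundary curve. Then choose the latter syllable instead. Anything that meets the twist also meets its replacement, so consecutive choices still meet. We call the result a \emph{thread}, and write $f_{j_l}^{e_l}$ for its syllable in $W_l$. A \emph{threaded word} is any run of consecutive blocks together with these choices.

We claim that
\begin{equation}\label{eq:block}
p_{j_l}(W_l^r\gamma)=p_{j_l}(\gamma)+re_l\tau_{j_l}+O(1)
\end{equation}
for all $r\in\mathbb Z$ and all $\gamma$ cutting $S_{j_l}$. If $S_{j_l}$ is an annulus, then the other supports in the block are pairwise disjoint, and its core is non-peripheral in their complement. So some curve crosses the core and misses all of them. In either case the claim follows from \eqref{eq:trans} and Lemma \ref{link}.

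Since $n_{j_l}$ divides $e_l$, we have $|e_l|\notin E_{j_l}$. Hence \eqref{eq:block} gives
\begin{equation}\label{eq:gap}
\dist(p_{j_l}(\gamma),P_{j_l})+\dist(p_{j_l}(W_l^{\pm1}\gamma),P_{j_l})\ge R-O(1).
\end{equation}
This is the only use of the hypothesis on the exponents. It shows that $W_l^{\pm1}$ takes $j_l$-near curves to $j_l$-far curves. Alternating this with \eqref{eq:far}, we obtain our version of ping-pong.

\begin{lemma}[Ping-Pong]\label{pp}
A threaded word $x=W_1\cdots W_k$ takes $j_k$-near curves to $j_1$-far curves, and $x^{-1}$ takes $j_1$-near curves to $j_k$-far curves.\qed
\end{lemma}

Translates of $P_i$ may interleave, but \eqref{eq:gap} leaves gaps between them. A path of markings has to cross one gap for each block, and it cannot cross two at once.

\begin{lemma}\label{sep}
Let $x=W_1\cdots W_k$ be a threaded word. If the markings $\nu$ and $\nu'$ contain a $j_1$-near curve and a $j_k$-near curve respectively, then $d(\nu,x\nu')\ge k-1$.
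\end{lemma}

\begin{proof}
Put $g_l=W_1\cdots W_{l-1}$, and for a marking $\eta$ put
\[
\delta_l(\eta)=\dist(p_{j_l}(g_l^{-1}\eta),P_{j_l}).
\]
By Lemma \ref{pp} and \eqref{eq:far}, both $g_l^{-1}\nu$ and $W_{l+1}\cdots W_k\nu'$ contain $j_l$-near curves. So $\delta_l(\nu)\le L+O(1)$, and \eqref{eq:gap} gives $\delta_l(x\nu')\ge R-L-O(1)$. A geodesic from $\nu$ to $x\nu'$ therefore has a vertex $\eta_l$ with $\delta_l(\eta_l)=R/2+O(1)$.

By \eqref{eq:gap}, the marking $W_l^{-1}g_l^{-1}\eta_l$ contains a $j_l$-far curve. By \eqref{eq:far} and Lemma \ref{pp}, it follows that $\delta_{l'}(\eta_l)\le L+O(1)$ for every $l'>l$. Thus $\eta_1,\ldots,\eta_k$ are distinct.
\end{proof}

Take $\nu=\mu_{j_1}$ and $\nu'=\mu_{j_k}$. We find that a reduced word $w$ with $k$ blocks satisfies
\begin{equation}\label{eq:blocks}
k\le d(\mu,w\mu)+B.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
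Suppose $w\ne1$ lies in the kernel, and conjugate it into the product form of Section 2.3. If it has an irreducible factor, then $w^N$ has at least $N$ blocks, which contradicts \eqref{eq:blocks} for large $N$. Otherwise $w$ is a single block, and it takes a $j_1$-near curve to a $j_1$-far one. This is again a contradiction.
\end{proof}

\subsection{Theorem 4.1 Part 2: Undistortion}

A block has at most $m$ syllables, so \eqref{eq:blocks} bounds the number of syllables. It remains to bound their exponents.

\begin{lemma}\label{ends}
There is a constant $B_0\ge\max_i|p_i(\mu)|$, depending on the collection, with the following property. Let $x$ be a reduced word whose first syllable meets $i$.
\begin{enumerate}
\item We have $|p_i(x\mu)|\le B_0$.
\item If the last syllable of $x$ also meets $i$, and $\nu$ is a marking with $|p_i(\nu)|>B_0$, then $|p_i(x\nu)|\le B_0$.
\end{enumerate}
\end{lemma}

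\begin{proof}
Let $j$ be the type of the first syllable. Consider the syllables $s$ such that neither $s$ nor any predecessor of $s$ meets $i$. Moving them to the front, we write $x=ux'$, where every minimal syllable of $x'$ meets $i$.

No syllable of $u$ is preceded by the first syllable of $x$, so each has support disjoint from $S_j$. In particular none has type $i$, and so each also has support disjoint from $S_i$. Thus $u$ fixes $\alpha_j(t)$, which cuts $S_i$ for large $t$. By Lemma \ref{link}, $u$ changes $p_i$ by $O(1)$, even if $S_i$ is an annulus.

Choose a thread for $x'$. Since $j_1$ meets $i$, Lemma \ref{pp} and \eqref{eq:far} show that $x'\mu_{j_k}$ contains an $i$-near curve. This marking is at distance $d(\mu,\mu_{j_k})$ from $x'\mu$, which proves (1).

For (2), the last syllable of $x$ is still the last syllable of $x'$. The same construction on the right gives $x'=x''u'$, where $u'$ changes $p_i$ by $O(1)$, the word $x''$ is nonempty, and all its minimal and maximal syllables meet $i$. Choose a thread for $x''$. If $B_0$ is large, then $u'\nu$ contains an $i$-far curve. This curve is $j_k$-near, so its image under $x''$ is $j_1$-far and hence $i$-near. Therefore $p_i(x\nu)$ is within $L+O(1)$ of the bounded set $P_i$.
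\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $w$ be a reduced word, and write $e_s$ for the exponent of its syllable $s$. Fix a geodesic from $\mu$ to $w\mu$, and let $D$ be its number of vertices. It suffices to prove $\sum_s|e_s|\le BD$. By \eqref{eq:blocks}, $w$ has at most $BD$ syllables.

Fix $i$. For a syllable $s$ of type $i$, write $w=g_sy_sh_s$, where $y_s$ is the longest run of consecutive syllables around $s$ none of which meets $i$. Since $w$ is reduced, $s$ is the only syllable of type $i$ in $y_s$, and the runs $y_s$ are disjoint. By \eqref{eq:trans} and Lemma \ref{link}, $y_s$ shifts $p_i$ by some number $t_s$, up to $O(1)$. By Lemma \ref{ends}(1),
\[
|p_i(g_s^{-1}\mu)|\le B_0\qquad\text{and}\qquad|p_i(h_s\mu)|\le B_0 .
\]
As $\nu$ runs along the geodesic, $p_i(g_s^{-1}\nu)$ therefore moves in steps of size $O(1)$ from within $B_0$ of $0$ to within $B_0+O(1)$ of $t_s$. Call $\nu$ \emph{active} for $s$ if
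\[
|p_i(g_s^{-1}\nu)|>B_0\qquad\text{and}\qquad|p_i(y_s^{-1}g_s^{-1}\nu)|>B_0 .
\]
Then at least $|t_s|/B-B$ vertices are active for $s$.

Let $s'$ be a later syllable of type $i$. Then $g_{s'}=g_sy_sx$, where the first and last syllables of $x$ meet $i$. If $\nu$ is active for $s'$, then Lemma \ref{ends}(2), applied to $g_{s'}^{-1}\nu$, gives $|p_i(y_s^{-1}g_s^{-1}\nu)|\le B_0$. So a vertex is active for at most one syllable of type $i$, and
\begin{equation}\label{eq:sum}
\sum_{s\text{ of type }i}|t_s|\le BD .
\end{equation}

If $S_i$ is not an annulus, we may take $t_s=e_s\tau_i$. Hence the sum of $|e_s|$ over all syllables with non-annular support is at most $BD$.

Now let $S_i$ be an annulus, and apply Lemma \ref{link} to each syllable of $y_s$. A power of a different twist contributes $O(1)$ to $t_s$, since it fixes a curve crossing the core of $S_i$. A syllable $f_j^e$ with non-annular support contributes at most $B|e|$ in absolute value. The runs $y_s$ are disjoint, so the bounds already proved give
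\[
\sum_{s\text{ of type }i}|t_s-e_s\tau_i|\le BD .
\]
Together with \eqref{eq:sum}, this bounds the remaining exponents.
\end{proof}

\subsection{Theorem 4.1 Part 3: Nielsen--Thurston Type}

For large exponents and supports that are neither annular nor nested, this part is due to Clay--Leininger--Mangahas \cite{CLM}.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose the conclusion fails for an irreducible word $w$. After passing to a power, $w$ fixes a curve $\gamma$ that cuts the support of one of its types. Let $\nu$ be a marking containing $\gamma$, and put $\Delta=2+\max_jd(\nu,\mu_j)$. Lemma \ref{sep}, applied to $\mu_{j_1}$ and $x^{-1}\nu$, shows that
\begin{equation}\label{eq:notnear}
\text{if $x$ is threaded with $k\ge\Delta$ blocks, then $x^{-1}\gamma$ is not $j_k$-near.}
\end{equation}

Say that a syllable $s$ of type $j$ in $w^N=w'sw''$ is \emph{hit} if $\gamma$ cuts $w'(S_j)$. This is unaffected by exchanging commuting syllables. Some syllable in each copy of $w$ is hit. Otherwise, by induction along that copy, every syllable would fix $\gamma$ and have support missing $\gamma$.

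Choose a thread for $w^N=W_1\cdots W_k$, with $N$ large. Put $l=k-\Delta$, and let $z$ be the thread syllable in $W_l$. We claim that $z$ is not hit. Let $y=W_{l+1}\cdots W_k$, so that $y\gamma=(W_1\cdots W_l)^{-1}\gamma$. If $z$ were hit, then $y\gamma$ would be $j_l$-far by \eqref{eq:notnear}, and so $j_{l+1}$-near. Lemma \ref{sep} would give $d(y\nu,y\mu_{j_k})\ge\Delta-1$, contrary to the choice of $\Delta$.

Let $Z$ consist of $z$ and its predecessors. The level of $z$ tends to infinity with $N$. So for large $N$ the set $Z$ contains the $\Delta$th copy of $w$, and hence a hit syllable of level at least $\Delta$. Let $h$ be the greatest level of a hit syllable in $Z$, and let $x$ be the product of the syllables of $Z$ of level at most $h$. Choose a thread for $x$ whose last syllable $s$ is hit. This is compatible with the replacement rule, because a curve that crosses the boundary of a subsurface cuts it.

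The syllables of $Z$ of level greater than $h$ are not hit. By induction they fix $x^{-1}\gamma$, and their supports miss it. One of them meets $s$, since $s\prec z$. By \eqref{eq:far}, the curve $x^{-1}\gamma$ is therefore not $j_h$-far. As it cuts $S_{j_h}$, it is $j_h$-near, which contradicts \eqref{eq:notnear}.
\end{proof}

\subsection{Theorem 4.1 Part 4: The Size of $E$}

\begin{lemma}
We have $|E|\le Cm^2$.
\end{lemma}

\begin{proof}
Choose $\Lambda=\Lambda(S)$ so that the $L$-neighborhood of every $Q_{ij}$ is covered by two intervals of length $\Lambda\tau_i$. Fix $t$ so large that Lemma \ref{behr}(1) holds for all pairs, and consider the curves $\alpha_j(\pm t)$, of which there are at most $2m$. Among those for which $j$ meets $i$, choose a maximal set $N_i$ whose $p_i$-coordinates are pairwise more than $\Lambda\tau_i$ apart.

If $i$ meets some $j$, then $P_i$ is covered by $|N_i|$ intervals of length $C\tau_i$. So $P_i-P_i$ is covered by $|N_i|^2$ intervals of length $C\tau_i$. Since $\tau_i\ge1/C$, in all cases
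\[
|E_i|\le C(1+|N_i|^2).
\]
Suppose $i$ meets $j$. By Lemma \ref{behr}(3), a curve in $N_i\cap N_j$ has $p_i$ within $L$ of $Q_{ij}$ or $p_j$ within $L$ of $Q_{ji}$. Each alternative holds for at most two such curves, so $|N_i\cap N_j|\le4$.

The curves on $S$ can be colored with $C$ colors so that distinct disjoint curves have different colors \cite{BBF}. Give $i$ the color of $\alpha_i(0)$. Then distinct indices of the same color meet. Let $c_1\ge c_2\ge\cdots$ be the sizes of the sets $N_i$ of one color, padded with zeros, and let $r=\lceil\sqrt m\,\rceil$. By inclusion--exclusion,
\[
c_1+\dots+c_r\le2m+4\binom r2\le6m .
\]
Thus $c_r\le6\sqrt m$, and $\sum_a c_a^2\le(6m)^2+m(6\sqrt m)^2=72m^2$. Now sum over the colors.
\end{proof}

\begin{lemma}\label{length}
Suppose $h\in MCG(S)$ has word length at most $\ell$ and satisfies $p_j(h^k\mu)=p_j(\mu)+kt+O(1)$ for all $k\in\mathbb Z$, where $t\ge\tau_j$. Then $\tau_j\le C\ell$. If $i$ meets $j$, then all of $Q_{ij}$ lies within $C(\ell+\tau_i)$ of $p_i(\mu)$.
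\end{lemma}

\begin{proof}
Consecutive markings $h^k\mu$ are at most $C\ell$ apart. So $t\le C\ell$, and the sequence $p_i(h^k\mu)$ has steps of size at most $C\ell$.

The set $Q_{ji}$ is covered by two intervals of length $C\tau_j$. By Lemma \ref{behr}(3), all but $C$ terms of the sequence $p_i(h^k\mu)$ are therefore within $O(1)$ of $Q_{ij}$. Hence $\dist(p_i(\mu),Q_{ij})\le C\ell$. If $Q_{ij}$ is an interval, its length is at most $C\tau_i$, and we are done.

Otherwise $Q_{ij}=\{p_{ij}^-,p_{ij}^+\}$. By Lemma \ref{behr}(3) again, the sequence is within $O(1)$ of $p_{ij}^\pm$ as $k\to\pm\infty$. So it passes from near one of these points to near the other in at most $C$ steps, and they are at most $C\ell$ apart.
\end{proof}

Taking $h=f_j$ for each $j$ gives $\diam P_i\le C\ell$. Every element of $E_i$ is at most $(\diam P_i+R)/\tau_i$, so $E\subset[1,C\ell]$. This completes the proof of Theorem \ref{main}.

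\begin{cor}\label{count}
For $\ell\ge3$, there are at most $m^2\ell^{(\log 2+o(1))/\log\log\ell}$ exceptional exponents, where $o(1)\to0$ as $\ell\to\infty$ with $S$ fixed. Some prime $n\le Cm^2\log\ell$ is not exceptional. For twists about distinct curves that pairwise intersect at most $I\ge2$ times, some prime $n\le Cm^2\log I$ is not exceptional.
\end{cor}

\begin{proof}
By Wigert's theorem, the largest number of divisors of an integer up to $X$ is $X^{(\log2+o(1))/\log\log X}$ \cite[Theorem 317]{HW}. This gives the count. The product of the elements of $E$ is at most $(C\ell)^{Cm^2}$, whereas the product of the primes up to $X$ grows exponentially in $X$ \cite[Theorem 414]{HW}. This gives the prime. For twists, $\diam P_i=O(I)$ by Proposition \ref{std}(2), so the elements of $E$ are $O(I)$.
\end{proof}

Powers of arbitrary mapping classes need not generate a RAAG. The group that they do generate is nevertheless the same for all exponents outside a set of the above kind.

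\begin{cor}\label{arbitrary}
There is an integer $q=q(S)\ge1$ with the following property. For any $g_1,\ldots,g_m\in MCG(S)$ of word length at most $\ell$, there are a RAAG $A$, elements $w_1,\ldots,w_m\in A$, and a set $E\subset[1,C\ell]$ with $|E|\le Cm^2$, such that whenever $n$ divides no element of $E$, some undistorted embedding $A\to MCG(S)$ takes each $w_r$ to $g_r^{qn}$. In particular, the relations among $g_1^{qn},\ldots,g_m^{qn}$ are the same for all such $n$.
\end{cor}

\begin{proof}
A uniform power of $g_r$ fixes the punctures and both sides of each curve in its canonical reduction system, and is trivial or pseudo-Anosov on each complementary component \cite{Iva}. On such a component $Y$, viewed as a punctured surface, consider the classes that fix the punctures and both projective laminations of a given pseudo-Anosov class. They form a group $F\rtimes\langle\phi\rangle$, where $F$ is finite \cite{Iva,McC} and so $|F|\le C$. The $(|F|\cdot|F|!)$th power of every element of this group lies in $\langle\phi\rangle$.

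For each such group that occurs, lift $\phi$ to a class supported on $Y$. For a uniform $q$, each $g_r^q$ is then a product of nonzero powers of these lifts and of twists, with pairwise disjoint supports. The lifts and twists that occur form an irredundant collection $\{f_j\}$ with at most $Cm$ members. Let $A$ be its RAAG, and let $w_r$ be the word just described. The map $v_j\mapsto f_j^n$ takes $w_r$ to $g_r^{qn}$. So Theorem \ref{main} gives everything except the bound $E\subset[1,C\ell]$.

For this bound, suppose $f_j$ occurs in $g_r^q$. As in \eqref{eq:block}, Lemma \ref{length} applies with $h=g_r^{\pm q}$, unless $f_j$ is the twist about a boundary curve of a non-annular support $S_k$ occurring in $g_r^q$. In that case $\tau_j=1$, and any $i$ that meets $j$ also meets $k$ and has $S_i\not\subseteq S_k$. Then $Q_{ij}$ is within $O(1)$ of $Q_{ik}$ by Lemma \ref{behr}(2). Hence $\diam P_i\le C\ell$ for all $i$.
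\end{proof}

\subsection{Sharpness}

In the first two examples, $a$ and $b$ are twists about fixed intersecting curves.

\begin{example}[Dependence on $\ell$]
The collection \eqref{eq:ex} has word length at most $CK$. If $n$ divides $K$, its $n$th powers generate a two-generator group, so $n$ is exceptional. Thus the bound $E\subset[1,C\ell]$ has optimal order. Taking $K$ with the most divisors shows that the constant $\log2$ in Corollary \ref{count} is optimal. Taking $K=\operatorname{lcm}(1,\ldots,X)=e^{O(X)}$ shows that all exponents up to a constant multiple of $\log\ell$ can be exceptional.

Finally, $\tau_1=1$ and $\diam P_1=K+O(1)$, while a relation appears whenever $n_1=K$ and $n_2=n_3$. So \eqref{eq:threshold} is sharp here up to an additive constant.
\end{example}

\begin{example}[Dependence on $m$]
Take $a$ together with the classes $a^Kba^{-K}$, for $K\in\{0,1,\ldots,r-1\}\cup\{r,2r,\ldots,r^2\}$. Here $m=2r+1$ and $\ell\le Cr^2$. Every $n\le r^2$ is a difference of two values of $K$, and so is exceptional. An integer up to $C\ell$ has boundedly many divisors in $(r^2/2,r^2]$. Hence any set $E\subset[1,C\ell]$ whose divisors include the exceptional exponents has at least $m^2/C$ elements.

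This also shows that the power $m^2$ in the bound $Cm^2\log\ell$ cannot be lowered. We do not know whether the product $m^2\log\ell$ is attained when $m$ and $\ell$ grow together.
\end{example}

\begin{example}[No exact description by boundedly many integers]
Let $a,b$ be powers of twists that freely generate an undistorted subgroup. All finitely generated subgroups of $\langle a,b\rangle$ are then undistorted. Take distinct primes $q_1,\ldots,q_r$, with product $M$. Choose $s_t$ congruent to $1$ modulo $q_t$ and to $0$ modulo the other primes. Consider the four classes
\[
a,\quad b,\quad aba^{-1},\quad waw^{-1},\qquad\text{where } w=\prod_{t=1}^ra^{s_t}b^Ma^{-s_t}.
\]
If $n=q_t$, then $w\in\langle a^n,b^n,ab^na^{-1}\rangle$, so $n$ is exceptional.

Now let $n=q_tq_{t'}$ with $t<t'$. The Stallings graph of $\langle a^n,b^n,ab^na^{-1}\rangle$ is an $a$-cycle of length $n$, with $b$-cycles of length $n$ attached at the vertices $0$ and $1$. The path reading $w$ leaves this graph at its $t$th power of $b$, since $s_t\not\equiv0,1\pmod n$. Adding $wa^nw^{-1}$ therefore gives a folded graph of rank four, and $n$ is not exceptional.

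So $m=4$, but any set of integers whose divisors are exactly the exceptional exponents has at least $r$ elements.
\end{example}

\begin{example}[Exceptional exponents need not give a RAAG]
Let $S$ be closed of genus at least two. Take curves $c_1,c_2$ that cross once and, disjoint from them, curves $d_1,d_2$ that cross once. For $st\in\{11,12,21\}$, let $\phi_{st}$ be pseudo-Anosov on the connected complement of $c_s\cup d_t$. Let $h$ be pseudo-Anosov on $S$. Fix any $n$ large enough that the $n$th powers of $h$, the $\phi_{st}$ and the four twists generate the expected RAAG. For a large multiple $K$ of $n$, the seven classes
\[
h,\qquad\phi_{st},\qquad h^K\phi_{st}T_{c_s}T_{d_t}h^{-K}
\]
have distinct connected supports, so they form an irredundant collection.

Their $n$th powers generate $\langle h^n,\phi_{st}^n,T_{c_s}^nT_{d_t}^n\rangle$. Killing $h^n$ and the $\phi_{st}^n$ retracts this group onto $\langle T_{c_s}^nT_{d_t}^n\rangle$. The latter is the kernel of the map $F_2\times F_2\to\mathbb Z$ that sends each $T_{c_s}^n$ to $1$ and each $T_{d_t}^n$ to $-1$. This kernel is Stallings' group, which is not finitely presented; see \cite{BB}. Hence the group generated by the seven $n$th powers is not finitely presented either.
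\end{example}

\end{document}
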